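\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{algorithm}{Algorithm}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\err}{\mathrm{err}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Rep}{\mathrm{RepDim}}
\newcommand{\Dis}{\mathrm{Dis}}

\title{Pure Private Learning with Many Samples per User}
\author{Claude}
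\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study pure differential privacy when each of $n$ users holds $m$ independent samples, all of which must be protected together. We show that any algorithm that protects single samples with parameter roughly $\eps/\sqrt{m\log n}$ can be simulated by one that protects entire users with parameter $\eps$, once $n$ exceeds a threshold that is necessary up to constant factors. As a result, an estimation problem that can be solved privately with $s$ samples can be solved with $\tilde O(s/\sqrt m)$ users, plus an additive packing term. A general reduction of this kind was known only for approximate differential privacy.

We also determine the number of users needed for agnostic learning. For every class with VC dimension $v$ and representation dimension $R$, it is
\[
n=\tilde\Theta\left(\frac{v}{\alpha^2 m}+\frac{v}{\eps\alpha\sqrt m}+\frac{R}{\eps\alpha m}+\frac{R}{\eps}\right).
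\]
\end{abstract}

\tableofcontents

\section{Introduction}

How many people must contribute data before we can learn from it privately? The theory of \emph{differential privacy} (DP)~\cite{DMNS06} usually answers this question under the assumption that each person contributes one sample. This is called \emph{item-level} privacy. In many applications a person contributes many samples, such as all the messages typed on one phone. We then want \emph{user-level} privacy, which hides a change to all $m$ samples of one person.

The obvious solution is to run an item-level algorithm with privacy parameter $\eps/m$. Since the cost of privacy typically scales as $1/\eps$, this cancels the benefit of having $m$ times more data. For mean estimation and several other problems one can do better, and the number of users falls by a factor of $\sqrt m$~\cite{LSY20,LSA21,NME22}. Ghazi, Kamath, Kumar, Manurangsi, Meka, and Zhang~\cite{GKK23} showed that under approximate $(\eps,\delta)$-DP this saving is available for \emph{every} statistical task. For pure $\eps$-DP, they and later authors~\cite{LWY24,AKM25} have had to treat one task at a time. This leads to the following question.
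\begin{quote}
\emph{Does every pure differentially private algorithm have a user-level version that needs $\sqrt m$ times fewer users?}
\end{quote}

There is one known obstacle. An $\eps$-DP algorithm with $n$ users cannot reliably choose among many more than $e^{\eps n}$ answers, however large $m$ is. We show that, up to a factor of $\sqrt{\log n}$, there is no other obstacle. We then consider agnostic learning, where one can save more than $\sqrt m$, and close the gap between the known upper and lower bounds for every concept class.

\subsection{Results, Techniques, and Discussion}

Throughout, there are $n$ users, each with $m$ independent samples from the same unknown distribution. Accuracy is required on such data, and privacy is required on all data. Formal definitions are in Section~\ref{sec:prelim}.

Our first result applies to an arbitrary item-level algorithm and preserves its entire output distribution.

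\begin{theorem}[Special case of Theorem~\ref{thm:sim}]\label{thm:intro-sim}
Let $0<\eps,\beta\le 1$ and let $n$ be even. Let $A$ be an item-level $\eps_0$-DP algorithm that reads $nm/2$ samples and has a finite range $\cO$. If
\[
\eps_0\le\frac{\eps}{8\sqrt{m\ln(8n/\beta)}}
\qquad\text{and}\qquad
n\ge\frac{20}{\eps}\ln\frac{2|\cO|}{\beta},
\]
then there is a user-level $\eps$-DP algorithm $M$ for $n$ users such that, for every data distribution, the outputs of $M$ and $A$ are within total variation distance $4\beta$.
\end{theorem}

\begin{remark}
Theorem~\ref{thm:sim} allows infinite ranges. It replaces $\ln|\cO|$ by a parameter $B$ that measures how spread out the output distributions of $A$ are. For every algorithm $A$, simulation to within $\beta$ is impossible with fewer than $B/\eps$ users. In addition, the factor $\sqrt m$ cannot be improved in general. Both facts are proved in Section~\ref{sec:sim-lb}.
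\end{remark}

Combining this with subsampling answers the question above for all estimation problems with a metric loss.

\begin{theorem}[Corollary~\ref{cor:est}]\label{thm:intro-est}
Suppose an item-level $\eps$-DP algorithm estimates a parameter to error $\alpha$ from $s$ samples, with failure probability $\beta$. Let $N$ be the $2\alpha$-packing number of the parameter space. Then a user-level $\eps$-DP algorithm achieves error $4\alpha$, with failure probability $5\beta$, using
\[
n=O\left(\frac{s\sqrt{\log(2s/\beta)}}{\sqrt m}+\frac{\log(2N/\beta)}{\eps}\right)
\]
users. For every $m$, error $\alpha$ requires $n\ge\ln(N/2)/\eps$.
\end{theorem}

It matters that $\log N$ enters additively. One can also obtain pure DP by applying the reduction of~\cite{GKK23} with $\delta$ below $1/N$ and mixing the output with a uniformly random answer. That reduction loses a factor polynomial in $\log(1/\delta)$, so this route multiplies $s/\sqrt m$ by a power of $\log N$. In a $d$-dimensional problem, this is a power of $d$.

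Our starting point is the pure DP mean estimator of Kamath, Singhal, and Ullman~\cite{KSU20}. That estimator judges each candidate answer by a collection of one-dimensional tests. It truncates the influence of a record on each test, even though typical datasets contain records that exceed the truncation level. It then scores the candidate by the number of records that must change to alter the outcome of the tests, and runs the exponential mechanism on this score.

We apply the same plan to the log-likelihoods of $A$. One user can change $\ln\Pr[A=o]$ by $m\eps_0$, but for a fixed output $o$ the typical change is only $\sqrt m\,\eps_0$. Even on a typical dataset, however, some outputs can have much larger changes. The reduction of~\cite{GKK23} tests the dataset as a whole and lets $\delta$ absorb those outputs, which pure DP does not permit.

We therefore test each output separately. An output passes if deleting any $t$ users lowers its log-likelihood by at most $\eps t/4$. Its score is the best log-likelihood it attains on a dataset where it passes, minus $\eps/2$ for each user who must change to reach that dataset. Privacy is then immediate. The work is in showing that the resulting weights are close in $\ell_1$ to the output distribution of $A$, with no union bound over outputs.

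Our other main result concerns agnostic PAC learning. Under pure DP, learnability is governed by the representation dimension~\cite{BNS19}, which can be arbitrarily larger than the VC dimension.

\begin{theorem}[Theorems~\ref{thm:learn} and~\ref{thm:learn-lb}]\label{thm:intro-learn}
Let $\cC$ be a concept class with VC dimension $v\ge1$, and let $R=\Rep(\cC)+1$. For all $m\ge1$, $0<\eps\le1$ and $0<\alpha\le1/100$, the number of users needed to learn $\cC$ with user-level $\eps$-DP, to excess error $\alpha$ with probability $99/100$, is
\[
n=\tilde\Theta\left(\frac{v}{\alpha^2 m}+\frac{v}{\eps\alpha\sqrt m}+\frac{R}{\eps\alpha m}+\frac{R}{\eps}\right).
\]
The notation hides factors polylogarithmic in $n$ and $1/\alpha$.
\end{theorem}

The upper bound is the new part. To our knowledge, the best previous bounds for general classes~\cite{GKK23,LWY24} contain the term $R/(\eps\alpha\sqrt m)$, which can exceed the bound above by a factor of $\sqrt m$. Li, Wang, and Ye~\cite{LWY24} removed this term for the class of thresholds. Theorem~\ref{thm:intro-sim} would not remove it, so we use a direct algorithm.

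Here the concepts play a tournament, as the candidate means do in~\cite{KSU20}. Truncation is as strong as possible: in a match between two concepts, each user casts one vote. Each concept then divides at most one unit of weight among the hypotheses that nearly agree with it. A hypothesis keeps the \emph{largest} weight that it is offered, after a penalty for the offering concept's worst match. Taking a maximum preserves privacy. In the accuracy analysis we bound the maximum by a sum over the labelings of the sample, and so the tournament pays only for the VC dimension.

\begin{remark}
Neither algorithm is computationally efficient. We do not know whether the factor $\sqrt{\log n}$ in Theorem~\ref{thm:intro-sim} is necessary.
\end{remark}

\subsection{Related Work}

The closest works are~\cite{GKK23} and~\cite{LWY24}. From the former we take the idea of comparing an algorithm's output distributions before and after deleting users. That paper also introduced clipped pairwise scores for user-level pure DP, and applied them to PAC learning, hypothesis selection, and distribution learning. The latter paper scores a hypothesis by combining the error of a concept with the disagreement between the two. This is related to the relabeling technique of Beimel, Nissim, and Stemmer~\cite{BNS15}. Our learner builds on both, and its new step is the maximum of normalized weights. The lower bounds in Section~\ref{sec:lb} are standard packing arguments, versions of which appear in~\cite{GKM21,GKK23,LWY24}. We include them for completeness.

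Earlier general reductions~\cite{GKM21,BGH23} address the regime in which each user has enough data to solve the task alone. Sharp bounds for particular user-level problems include work on discrete distributions~\cite{LSY20,KMM26}, mean estimation~\cite{LSA21,NME22,AKM25}, and heavy-tailed convex optimization~\cite{Low26}. Such results can exploit structure that a general reduction ignores, and some of them are efficient.

Scores that count changed records appear in private hypothesis selection~\cite{BKSW19}, on which~\cite{KSU20} builds, and in the inverse sensitivity mechanism~\cite{AD20}. Our score is also a form of Lipschitz extension, a technique that came to privacy through graph statistics~\cite{BBDS13,KNRS13}. Borgs, Chayes, Smith, and Zadik~\cite{BCSZ18} extend any algorithm that is pure DP on a subset of inputs to all inputs. Their lemma needs a set of inputs on which all outputs behave well, whereas our set depends on the output. Applying McDiarmid's inequality to the log-likelihood of a pure DP algorithm is an idea from work on perfect generalization~\cite{CLN16}.

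\section{Preliminaries}\label{sec:prelim}

To avoid questions of measurability, sample domains and concept classes are countable. We write $[n]=\{1,\dots,n\}$, $x_+=\max\{x,0\}$, and $\sgn(0)=0$. Total variation distance is denoted by $\TV$.

\subsection{Privacy Preliminaries}

A dataset is a tuple $S=(S_1,\dots,S_n)\in(\cZ^m)^n$, where $S_u$ holds the samples of user $u$. Let $d(S,S')$ be the number of users $u$ with $S_u\ne S'_u$. We write $S\sim P^{nm}$ when all the samples are independent draws from $P$.

\begin{definition}[Differential Privacy~\cite{DMNS06}]
A randomized algorithm $M$ is \emph{user-level $\eps$-DP} if $\Pr[M(S)\in G]\le e^{\eps}\Pr[M(S')\in G]$ for every event $G$ and all $S,S'$ with $d(S,S')\le1$. The case $m=1$ is \emph{item-level $\eps$-DP}.
\end{definition}

Iterating the definition gives \emph{group privacy}: for all $S,S'$, the same inequality holds with the factor $e^{\eps d(S,S')}$. Post-processing an output does not affect privacy.

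\begin{lemma}[Exponential Mechanism~\cite{MT07}]\label{lem:em}
Suppose nonnegative weights satisfy $0<\sum_o w^S(o)<\infty$, and $w^S(o)\le e^{\eps/2}w^{S'}(o)$ whenever $d(S,S')\le1$. Then sampling $o$ with probability proportional to $w^S(o)$ is user-level $\eps$-DP.
\end{lemma}

\begin{lemma}[Subsampling, e.g.~\cite{BBG18}]\label{lem:sub}
Let $\eps\le1$ and $s'\ge s$. Running an item-level $\eps$-DP algorithm on $s$ of $s'$ samples, chosen at random without replacement, is item-level $(2\eps s/s')$-DP.
\end{lemma}

\subsection{Learning Preliminaries}

Let $\cC\subseteq\{0,1\}^{\cX}$, and let $D$ be a distribution on $\cX\times\{0,1\}$. Write $\err(h)=\Pr_{(x,y)\sim D}[h(x)\ne y]$ and $\OPT=\inf_{c\in\cC}\err(c)$. An \emph{$(\alpha,\beta)$-agnostic learner} takes $S\sim D^{nm}$ and, for every $D$, outputs $h$ with $\err(h)\le\OPT+\alpha$ with probability at least $1-\beta$. The hypothesis $h$ need not belong to $\cC$.

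\begin{definition}[Representation Dimension~\cite{BNS19}]
An \emph{$(\alpha,\beta)$-representation} of $\cC$ is a random finite nonempty set $H$ of hypotheses with the following property. For every $c\in\cC$ and every distribution $\mu$ on $\cX$, with probability at least $1-\beta$ some $h\in H$ has $\mu(h\ne c)\le\alpha$. Its size is the largest possible value of $\ln|H|$. The least size of such a representation is $\Rep_{\alpha,\beta}(\cC)$, and $\Rep(\cC)=\Rep_{1/4,1/4}(\cC)$.
\end{definition}

\begin{lemma}[\cite{BNS19}]\label{lem:rep}
For $\alpha,\beta\le1/4$,
\[
\Rep_{\alpha,\beta}(\cC)=O\big(\ln(1/\alpha)\cdot(\Rep(\cC)+\ln(1/(\alpha\beta)))\big).
\]
\end{lemma}

We also use the fact that the VC dimension satisfies $v\le8\Rep(\cC)+3$. To see this, let $\mu$ be uniform on a shattered set of size $v$ and label that set at random. By Hoeffding's inequality, a fixed hypothesis has error at most $1/4$ with probability at most $e^{-v/8}$. Hence $e^{\Rep(\cC)-v/8}\ge3/4$.

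\section{Simulating Item-Level Algorithms}\label{sec:sim}

In this section $n$ is even, and $A$ is an item-level $\eps_0$-DP algorithm that maps $nm/2$ samples to a countable set $\cO$. By privacy, each output has positive probability either on all inputs or on none. We remove outputs of the second kind. Let $q_P$ be the distribution of the output of $A$ on independent samples from $P$.

\begin{definition}[Domination]\label{def:dom}
Let $\cP$ be a family of distributions on $\cZ$. We say that $A$ is \emph{$(B,\beta)$-dominated on $\cP$} by a distribution $\pi$ on $\cO$, where $B\ge0$, if
\[
\sum_{o\in\cO}\big(q_P(o)-e^B\pi(o)\big)_+\le\beta\qquad\text{for every }P\in\cP .
\]
\end{definition}

If $\cO$ is finite, the uniform distribution gives $(\ln|\cO|,0)$-domination on every family. Fix $\pi$ for the rest of the section. We need a way to run $A$ after some users have been deleted.

\begin{definition}[Likelihood after Deletion]
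Let $T\subseteq[n]$. If $|T|\le n/2$, let $p^S_T$ be the output distribution of $A$ on the samples of a uniformly random ordered tuple of $n/2$ distinct users outside $T$. If $|T|>n/2$, let $p^S_T=\pi$. Write $p^S=p^S_\emptyset$.
\end{definition}

The distribution $p^S_T$ does not depend on the data of the users in $T$. Also, $\E\,p^S=q_P$ when $S\sim P^{nm}$. We omit the superscript when $S$ is clear.

\subsection{Technical Lemmata}

The first lemma says that, on random data, deleting $t$ users acts like changing about $\sqrt{mt}$ samples.

\begin{lemma}\label{lem:moment}
Let $S\sim P^{nm}$, $1\le|T|\le n/2$, and $\lambda\ge1$. Then
\[
\E\sum_o\frac{p(o)^{1+\lambda}}{p_T(o)^{\lambda}}\le e^{\lambda^2\eps_0^2m|T|}
\qquad\text{and}\qquad
\E\sum_o\frac{p_T(o)^{1+\lambda}}{p(o)^{\lambda}}\le e^{\lambda^2\eps_0^2m|T|}.
\]
Moreover, $\E[p(o)^2]\le q_P(o)^2\,e^{\eps_0^2nm/2}$ for every $o$.
\end{lemma}

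\begin{proof}
Let $t=|T|$. By symmetry, $p$ is the average of $p_U$ over all sets $U$ of size $t$. The functions $x^{1+\lambda}$ and $x^{-\lambda}$ are convex. Both inequalities therefore follow if we show that
\begin{equation}\label{eq:pair}
\E\sum_o p_U(o)^{1+\lambda}\,p_{U'}(o)^{-\lambda}\le e^{\lambda^2\eps_0^2mt}
\qquad\text{whenever }|U|=|U'|=t .
\end{equation}

Condition on the data of the users outside $U\cup U'$. Let $Y$ be the data of the users in $U'\setminus U$, and let $Y'$ be the data of those in $U\setminus U'$. These are independent and identically distributed, and each consists of at most $mt$ independent samples. Since $p_U$ and $p_{U'}$ are the same symmetric function of the users who remain, there is a function $F_o$ with
\[
\ln p_U(o)=F_o(Y)\qquad\text{and}\qquad\ln p_{U'}(o)=F_o(Y').
\]
Each run of $A$ in the definition of $p_U$ uses any given sample at most once. So changing one sample changes $F_o$ by at most $\eps_0$. By independence, Lemma~\ref{lem:mcd}, and Jensen's inequality,
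\begin{align*}
\E\big[e^{(1+\lambda)F_o(Y)}e^{-\lambda F_o(Y')}\big]
&\le e^{\E F_o(Y)}\exp\Big(\big((1+\lambda)^2+\lambda^2\big)\frac{\eps_0^2mt}{8}\Big)\\
&\le\E\big[e^{F_o(Y)}\big]\cdot e^{\lambda^2\eps_0^2mt}.
\end{align*}
Summing over $o$ proves \eqref{eq:pair}, because $\sum_o e^{F_o(Y)}=1$.

For the last claim, $\ln p(o)$ is a function of $nm$ independent samples with differences bounded by $\eps_0$. Lemma~\ref{lem:mcd} gives $\E[p(o)^2]\le e^{2\E\ln p(o)}e^{\eps_0^2nm/2}$, and $e^{\E\ln p(o)}\le q_P(o)$.
\end{proof}

We now fix $0<\eps,\beta\le1$, put $\ell=\ln(8n/\beta)$, and assume that
\begin{equation}\label{eq:cond}
\eps_0\le\frac{\eps}{8\sqrt{m\ell}}
\qquad\text{and}\qquad
n\ge\frac{20}{\eps}\Big(B+\ln\frac2\beta\Big).
\end{equation}
The next lemma bounds the total mass of the outputs that are sensitive to some deletion.

\begin{lemma}\label{lem:tails}
Suppose that $A$ is $(B,\beta)$-dominated on $\cP$ by $\pi$ and that \eqref{eq:cond} holds. Let $P\in\cP$ and $S\sim P^{nm}$. With $T$ ranging over sets of size $1\le|T|\le n/2$,
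\begin{align}
\E\sum_T\sum_o p(o)\,\one\big[p(o)>e^{\eps|T|/4}p_T(o)\big]&\le\beta/4,\label{eq:t1}\\
\E\sum_T\sum_o p_T(o)\,\one\big[p_T(o)>e^{\eps|T|/4}p(o)\big]&\le\beta/4,\label{eq:t2}\\
\E\sum_o p(o)\,\one\big[p(o)>e^{\eps n/8}\pi(o)\big]&\le5\beta/2.\label{eq:t3}
\end{align}
\end{lemma}

\begin{proof}
Take $\lambda=8\ell/\eps\ge1$. Then $\lambda\eps/4=2\ell$ and $\lambda^2\eps_0^2m\le\ell$. The indicator in \eqref{eq:t1} is at most $(p(o)/p_T(o))^\lambda e^{-2\ell|T|}$. By Lemma~\ref{lem:moment}, the set $T$ contributes at most $e^{-\ell|T|}$. The total is at most
\[
(1+e^{-\ell})^n-1\le e^{\beta/8}-1\le\beta/4 .
\]
The proof of \eqref{eq:t2} is the same.

For \eqref{eq:t3}, let $G=\{o:q_P(o)>2e^B\pi(o)\}$. On $G$ we have $q_P-e^B\pi\ge q_P/2$. Hence $\E\,p(G)=q_P(G)\le2\beta$.

By \eqref{eq:cond}, $2e^B\le e^{\eps n/16}$. So if $o\notin G$ and $p(o)>e^{\eps n/8}\pi(o)$, then $p(o)>e^{\eps n/16}q_P(o)$. By Lemma~\ref{lem:moment} and the bound $\eps_0^2m\le\eps/64$, such outputs contribute at most
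\[
e^{-\eps n/16}\sum_o\frac{\E[p(o)^2]}{q_P(o)}\le e^{-\eps n/16+\eps n/128}\le e^{-\eps n/20}\le\beta/2.\qedhere
\]
\end{proof}

\subsection{The Algorithm}

Each candidate output faces one test for each set of users. A test compares two numbers.

\begin{definition}[Passing]\label{def:pass}
An output $o$ \emph{passes} on a dataset $S$ if
\[
p^S(o)\le e^{\eps|T|/4}\,p^S_T(o)\qquad\text{for every }T\subseteq[n].
\]
\end{definition}

\begin{algorithm}[User-Level Simulator]\label{alg:sim}
The input is a dataset $S\in(\cZ^m)^n$.
\begin{enumerate}
\item For each $o\in\cO$, set
\[
w^S(o)=\sup\Big\{p^{S'}(o)\,e^{-\eps d(S,S')/2}\ :\ S'\in(\cZ^m)^n,\ o\text{ passes on }S'\Big\},
\]
where the supremum of the empty set is $0$.
\item Return $o$ with probability proportional to $w^S(o)$. If all the weights are zero, return a sample from $\pi$.
\end{enumerate}
\end{algorithm}

\begin{theorem}\label{thm:sim}
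Let $A$ be item-level $\eps_0$-DP and $(B,\beta)$-dominated on $\cP$ by $\pi$, and suppose that \eqref{eq:cond} holds. Then Algorithm~\ref{alg:sim} is user-level $\eps$-DP. For every $P\in\cP$, the distribution of its output on $S\sim P^{nm}$ is within total variation distance $4\beta$ of $q_P$.
\end{theorem}

\begin{proof}
We begin with a bound that holds for every dataset. Suppose $o$ passes on $S'$, and let $T$ be the set of users on which $S$ and $S'$ differ. Then $p^{S'}_T=p^S_T$, so
\[
p^{S'}(o)\,e^{-\eps|T|/2}\le e^{-\eps|T|/4}\,p^{S'}_T(o)=e^{-\eps|T|/4}\,p^S_T(o).
\]
Taking the supremum over $S'$ gives
\begin{equation}\label{eq:envelope}
w^S(o)\le\max_{T\subseteq[n]}e^{-\eps|T|/4}\,p^S_T(o).
\end{equation}
In particular, the total weight $W^S=\sum_o w^S(o)$ is finite.

\medskip\noindent\textbf{Privacy:}
The set of datasets on which $o$ passes does not depend on the input. Changing one user of $S$ changes every distance $d(S,S')$ by at most $1$, and so changes $w^S(o)$ by a factor of at most $e^{\eps/2}$. It follows that $W^S$ is either zero for all $S$ or positive for all $S$. In the first case the output ignores the data. In the second, Lemma~\ref{lem:em} applies.

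\medskip\noindent\textbf{Accuracy:}
Let $S\sim P^{nm}$. We bound the two sides of $\|w-p\|_1$ separately.

If $o$ passes on $S$, the choice $S'=S$ shows that $w(o)\ge p(o)$. Thus $\sum_o(p(o)-w(o))_+$ is at most the mass that $p$ gives to outputs that fail some test on $S$. Failing the test of a set with $|T|>n/2$ implies $p(o)>e^{\eps n/8}\pi(o)$. By \eqref{eq:t1} and \eqref{eq:t3},
\[
\E\sum_o\big(p(o)-w(o)\big)_+\le\frac\beta4+\frac{5\beta}2 .
\]

In the other direction, consider the set $T$ that attains the maximum in \eqref{eq:envelope}. It is empty, or has size at most $n/2$, or has size more than $n/2$. In all cases,
\[
\big(w(o)-p(o)\big)_+\le e^{-\eps n/8}\pi(o)+\sum_{1\le|T|\le n/2}p_T(o)\,\one\big[p_T(o)>e^{\eps|T|/4}p(o)\big].
\]
By \eqref{eq:cond} and \eqref{eq:t2}, the sum of the right side over $o$ has expectation at most $\beta/2+\beta/4$. Altogether, $\E\|w-p\|_1\le4\beta$.

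It remains to normalize. If $W>0$, then
\[
\|w/W-p\|_1\le|1-W|+\|w-p\|_1\le2\|w-p\|_1 .
\]
If $W=0$, then $\|w-p\|_1=1$. In either case, the output distribution given $S$ is within total variation distance $\|w-p\|_1$ of $p$. Averaging over $S$ completes the proof, since $\E\,p=q_P$.
\end{proof}

\begin{corollary}\label{cor:est}
Let $\theta$ map $\cP$ to a metric space. Let $N$ be the largest size of a subset of $\theta(\cP)$ whose pairwise distances exceed $2\alpha$. Let $\eps\le1$ and $\beta\le1/2$. Suppose an item-level $\eps$-DP algorithm takes $s$ samples from any $P\in\cP$ and estimates $\theta(P)$ to error $\alpha$ with probability $1-\beta$. If $n$ is even,
\[
n\ge32s\sqrt{\frac{\ln(8n/\beta)}{m}},
\qquad\text{and}\qquad
n\ge\frac{20}\eps\ln\frac{2N}\beta,
\]
then a user-level $\eps$-DP algorithm with $n$ users achieves error $4\alpha$ with probability $1-5\beta$.

Conversely, any user-level $\eps$-DP algorithm that achieves error $\alpha$ with probability $1/2$ has $n\ge\ln(N/2)/\eps$.
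\end{corollary}

\begin{proof}
We start with the converse. The balls of radius $\alpha$ around the points of a packing are disjoint. By group privacy, the output on any fixed dataset lands in each of them with probability at least $e^{-\eps n}/2$. So $N\le2e^{\eps n}$. Applied to the item-level algorithm, this also shows that $N$ is finite.

Fix a packing of size $N$. By maximality, every $\theta(P)$ is within $2\alpha$ of it. Round the item-level estimate to the nearest point of the packing. An estimate with error $\alpha$ moves by at most $3\alpha$, so its error becomes at most $4\alpha$.

Let $A$ run this rounded estimator on $s$ of its $nm/2\ge s$ samples, chosen at random. By Lemma~\ref{lem:sub}, $A$ is $\eps_0$-DP with
\[
\eps_0=\frac{4\eps s}{nm}\le\frac{\eps}{8\sqrt{m\ell}} .
\]
Its range has size at most $N$, so Theorem~\ref{thm:sim} applies with $B=\ln N$.
\end{proof}

\subsection{Lower Bound}\label{sec:sim-lb}

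The dependence on $B$ in \eqref{eq:cond} is necessary for each individual algorithm.

\begin{proposition}
Suppose $M$ is user-level $\eps$-DP with $n$ users, and its output distribution is within total variation distance $\beta$ of $q_P$ for every $P\in\cP$. Then $A$ is $(\eps n,\beta)$-dominated on $\cP$.
\end{proposition}

\begin{proof}
Let $\pi$ be the output distribution of $M$ on a fixed dataset, and let $r_P$ be its output distribution on $S\sim P^{nm}$. Group privacy gives $r_P\le e^{\eps n}\pi$. Hence
\[
\sum_o\big(q_P(o)-e^{\eps n}\pi(o)\big)_+\le\sum_o\big(q_P(o)-r_P(o)\big)_+\le\beta.\qedhere
\]
\end{proof}

\begin{remark}
The bound on $\eps_0$ in \eqref{eq:cond} cannot be relaxed to $K\eps/\sqrt m$ for a large constant $K$. Consider agnostically learning the two concepts on a one-point domain. The exponential mechanism does this with $O(1/\alpha^2+1/(\alpha\eps_0))$ samples and two possible outputs. Take $\alpha\sqrt m=1/K$ and $\eps=1/K^2$. The relaxed theorem would give a learner with $O(1/\eps)$ users, whereas Theorem~\ref{thm:learn-lb} shows that $\Omega(K/\eps)$ are needed.
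\end{remark}

\section{Learning in the Agnostic Model}\label{sec:learn}

We now prove the upper bound in Theorem~\ref{thm:intro-learn}. We make two simplifications, which we undo at the end of the proof of Theorem~\ref{thm:learn}. We assume that $1/\alpha$ is an integer, and that $m\le1/\alpha^2$. Set
\[
m_1=\min\{m,1/\alpha\},\qquad
\gamma=\frac{\alpha\sqrt m}8,\qquad
\kappa=\frac{\alpha m_1}5,\qquad
\tau=\frac{n\kappa}4,\qquad
\eta=\frac\eps6 .
\]
Since $\sqrt m\le m_1$, we have $n\gamma/8\le\tau/2$.

\begin{definition}[Matches and Scores]
A user \emph{prefers} $c'$ to $c$ if $c'$ makes strictly fewer errors on that user's samples. Let $V_S(c,c')$ be the number of users who prefer $c'$ to $c$, minus the number who prefer $c$ to $c'$. The score of $c$ is
\[
L_S(c)=\tfrac12\max_{c'\in\cC}V_S(c,c')\ \ge0 .
\]
For a hypothesis $h$, let $\Dis_S(h,c)$ be the number of users for whom $h$ and $c$ disagree on at least one of their first $m_1$ points.
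\end{definition}

Changing one user changes $L_S(c)$ and $\Dis_S(h,c)$ by at most $1$ each. Both depend on $c$ only through its labels on the points of $S$.

\subsection{Technical Lemmata}

Truncation usually introduces bias. The first lemma shows that truncating a user's evidence to a single vote never reverses the expected outcome of a match, and keeps the $\sqrt m$ gain.

\begin{lemma}\label{lem:vote}
Let $\xi_1,\dots,\xi_m\in\{-1,0,1\}$ be independent and identically distributed with mean $\Delta$. Let $b=\E\,\sgn(\xi_1+\dots+\xi_m)$. Then $b\le m\Delta_+$. If $\Delta\ge a>0$ and $a\sqrt m\le1/2$, then $b\ge a\sqrt m/4$.
\end{lemma}

\begin{proof}
Let $P$ and $Q$ be the laws of $\xi_1$ and $-\xi_1$, and suppose $\Delta\ge0$. Then $P^m(z)\ge Q^m(z)$ when $\sum_iz_i>0$, and $P^m(z)\le Q^m(z)$ otherwise. Therefore
\[
b=\TV(P^m,Q^m),
\]
which lies between $0$ and $m\,\TV(P,Q)=m\Delta$. By symmetry, $b\le0$ when $\Delta\le0$. This proves the first claim.

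For the second, replace each $\xi_i$ independently by a random sign $\zeta_i$ with $\E[\zeta_i\mid\xi_i]=(a/\Delta)\xi_i$. The signs have mean $a$ under $P$ and mean $-a$ under $Q$. Let $t=1/\sqrt m$ and $z=\cos t+\mathrm{i}\,a\sin t$. The statistic $\sin(t\sum_i\zeta_i)$ lies in $[-1,1]$. Its mean is $\mathrm{Im}(z^m)$ under $P$ and $-\mathrm{Im}(z^m)$ under $Q$. Hence
\[
\TV(P^m,Q^m)\ge\mathrm{Im}(z^m)=|z|^m\sin(m\phi),
\qquad\text{where }\phi=\arctan(a\tan t).
\]
We have $|z|^m\ge(1-t^2/2)^m\ge1/2$. Since $t\le\tan t\le1.6t$, we have $a\tan t\le0.8$. Using $(\pi/4)x\le\arctan x\le x$ on $[0,1]$, we get
\[
\frac\pi4\,a\sqrt m\le m\phi\le0.8 .
\]
Thus $\sin(m\phi)\ge(2/\pi)m\phi\ge a\sqrt m/2$, which proves the claim.
\end{proof}

Fix a distribution $D$ with marginal $\mu$ on $\cX$, and fix $c^*\in\cC$ with
\[
\err(c^*)\le\OPT+\frac{\gamma}{8m}\le\OPT+\frac\alpha{64}.
\]
Call a concept $c$ \emph{poor} if $\err(c)\ge\err(c^*)+\alpha/2$. Let $\Pi=(2nm+1)^v$. By Lemma~\ref{lem:sauer}, $\cC$ has at most $\Pi$ labelings on the points of any $2n$ users.

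\begin{lemma}\label{lem:events}
Let $S\sim D^{nm}$, and independently let $H$ be an $(\alpha/40,\beta/4)$-representation of size $R'$. Except with probability
\begin{equation}\label{eq:fail}
\frac\beta4+8\Pi e^{-n\gamma^2/2048}+4\Pi e^{R'-n\kappa/16}+e^{-n\kappa/24},
\end{equation}
the following all hold.
\begin{enumerate}
\item $L_S(c^*)\le n\gamma/8$, and $L_S(c)\ge3n\gamma/8$ for every poor $c\in\cC$.
\item $\Dis_S(h,c)\ge2\tau$ for all $h\in H$ and $c\in\cC$ with $\mu(h\ne c)\ge\alpha/4$.
\item $\Dis_S(h^*,c^*)\le\tau$ for some $h^*\in H$.
\end{enumerate}
\end{lemma}

\begin{proof}
We regard the users as $n$ independent draws from $D^m$.

For the first item, consider the events ``the user prefers $c$ to $c^*$'' as $c$ ranges over $\cC$, and likewise the events with the reverse preference. Each family has at most $\Pi$ patterns on $2n$ users. Apply the first part of Lemma~\ref{lem:vc} to both, with deviation $\gamma/16$. Except with probability $8\Pi e^{-n\gamma^2/2048}$,
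\[
|V_S(c,c^*)-\E V_S(c,c^*)|\le n\gamma/8\qquad\text{for all }c\in\cC.
\]
A user's contribution to $V_S(c,c')$ is the sign of a sum of $m$ variables $\one[c(x)\ne y]-\one[c'(x)\ne y]$, each with mean $\err(c)-\err(c')$. The first claim of Lemma~\ref{lem:vote} gives $\E V_S(c^*,c)\le n\gamma/8$ for every $c$. Since $V_S(c^*,c)=-V_S(c,c^*)$, it follows that $L_S(c^*)\le n\gamma/8$. If $c$ is poor, the second claim with $a=\alpha/2$ gives $\E V_S(c,c^*)\ge n\gamma$. So $L_S(c)\ge7n\gamma/16\ge3n\gamma/8$.

For the second item, condition on $H$. If $\mu(h\ne c)\ge\alpha/4$, a user is counted in $\Dis_S(h,c)$ with probability at least $1-e^{-\alpha m_1/4}\ge\kappa$, where we used $\alpha m_1\le1$. These events, over all pairs $(h,c)$, have at most $e^{R'}\Pi$ patterns on $2n$ users. Apply the second part of Lemma~\ref{lem:vc} with deviation $\sqrt\kappa/2$. Except with probability $4\Pi e^{R'-n\kappa/16}$, each such event occurs for at least $n\kappa/2=2\tau$ users.

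For the third item, with probability at least $1-\beta/4$ some $h^*\in H$ has $\mu(h^*\ne c^*)\le\alpha/40$. A user is then counted in $\Dis_S(h^*,c^*)$ with probability at most $\alpha m_1/40=\kappa/8$. By Lemma~\ref{lem:chernoff}, the count exceeds $n\kappa/4=\tau$ with probability at most $e^{-n\kappa/24}$.
\end{proof}

\subsection{The Algorithm}

The set $H$ may contain $e^{R'}$ hypotheses near a single poor concept. If each of them received its own weight, the tournament would need a margin of order $R'/\eps$ to suppress them. We avoid this by making them share one unit of weight. The extra term $e^{-\eta\tau}$ in the denominator below ensures that a concept with no nearby hypothesis hands out almost nothing.

\begin{algorithm}[User-Level Agnostic Learner]\label{alg:learn}
The input is a dataset $S\in((\cX\times\{0,1\})^m)^n$.
\begin{enumerate}
\item Draw $H$ from an $(\alpha/40,\beta/4)$-representation of $\cC$, independently of $S$.
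\item For $c\in\cC$ and $h\in H$, set
\[
K_S(c,h)=\frac{e^{-\eta\,\Dis_S(h,c)}}{e^{-\eta\tau}+\sum_{h'\in H}e^{-\eta\,\Dis_S(h',c)}} .
\]
\item For $h\in H$, set $\displaystyle w^S(h)=\max_{c\in\cC}\,e^{-\eta L_S(c)}K_S(c,h)$.
\item Return $h\in H$ with probability proportional to $w^S(h)$.
\end{enumerate}
\end{algorithm}

\begin{theorem}\label{thm:learn}
There is an absolute constant $C$ such that the following holds. Let $\cC$ have VC dimension $v\ge1$, and let $m\ge1$, $0<\eps\le1$ and $0<\alpha,\beta\le1/2$ be arbitrary. Put $R'=\Rep_{\alpha/80,\beta/4}(\cC)$ and $\Lambda=v\ln(n/\alpha)+\ln(1/\beta)$. If
\[
n\ge C\left(\frac{\Lambda}{\alpha^2m}+\frac{\Lambda}{\eps\alpha\sqrt m}+\frac{R'}{\eps\alpha m}+\frac{\Lambda+R'}{\eps}\right),
\]
then $\cC$ has a user-level $\eps$-DP $(\alpha,\beta)$-agnostic learner with $n$ users.
\end{theorem}

\begin{proof}
We first analyze Algorithm~\ref{alg:learn} under the two simplifying assumptions.

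\medskip\noindent\textbf{Privacy:}
Fix $H$ and change one user. For each $c$, the factor $e^{-\eta L_S(c)}$, the numerator of $K_S(c,h)$, and its denominator each change by a factor of at most $e^\eta$. The class $\cC$ does not depend on the data, so the maximum $w^S(h)$ changes by a factor of at most $e^{3\eta}=e^{\eps/2}$. Lemma~\ref{lem:em} applies.

\medskip\noindent\textbf{Accuracy:}
Assume the three conclusions of Lemma~\ref{lem:events}. By the third, $\sum_hK_S(c^*,h)\ge1/2$. By the first, the total weight is then
\begin{equation}\label{eq:total}
\sum_{h\in H}w^S(h)\ge\tfrac12e^{-\eta n\gamma/8}.
\end{equation}

Let $H_{\mathrm{bad}}$ be the set of $h\in H$ with $\err(h)>\OPT+\alpha$. Let $\cC_S\subseteq\cC$ contain one concept for each labeling of the points of $S$, so that $|\cC_S|\le\Pi$. The maximum in Step 3 is attained in $\cC_S$. Therefore
\[
\sum_{h\in H_{\mathrm{bad}}}w^S(h)\le\sum_{c\in\cC_S}e^{-\eta L_S(c)}\sum_{h\in H_{\mathrm{bad}}}K_S(c,h).
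\]
We bound the term of each $c\in\cC_S$.
\begin{itemize}
\item If $c$ is poor, the term is at most $e^{-3\eta n\gamma/8}$, because $\sum_hK_S(c,h)\le1$.
\item Otherwise $\err(c)\le\OPT+\alpha/2+\alpha/64$. Every $h\in H_{\mathrm{bad}}$ then has
\[
\mu(h\ne c)\ge\err(h)-\err(c)\ge\alpha/4 .
\]
So $\Dis_S(h,c)\ge2\tau$ and $K_S(c,h)\le e^{-\eta\tau}$. Since $L_S(c)\ge0$, the term is at most $e^{R'-\eta\tau}$.
\end{itemize}
Divide by \eqref{eq:total} and recall that $n\gamma/8\le\tau/2$. The probability of returning a hypothesis in $H_{\mathrm{bad}}$ is at most
\begin{equation}\label{eq:bad}
2\Pi\left(e^{-\eta n\gamma/4}+e^{R'-\eta\tau/2}\right).
\end{equation}
We have $\ln(\Pi/\beta)=O(\Lambda)$ and $m_1\ge\sqrt m$. So \eqref{eq:fail} and \eqref{eq:bad} sum to at most $\beta$ once $n$ is a large enough constant multiple of
\begin{equation}\label{eq:need}
\frac{\Lambda}{\alpha^2m}+\frac{\Lambda}{\eps\alpha\sqrt m}+\frac{R'}{\eps\alpha m_1}.
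\end{equation}

It remains to remove the assumptions. Replace $\alpha$ by $1/\lceil1/\alpha\rceil\ge\alpha/2$, which explains the accuracy $\alpha/80$ in the definition of $R'$. Then keep only the first $\bar m=\min\{m,1/\alpha^2\}$ samples of each user. We have
\[
\frac1{\alpha^2\bar m}\le1+\frac1{\alpha^2m},\qquad
\frac1{\alpha\sqrt{\bar m}}\le1+\frac1{\alpha\sqrt m},\qquad
\frac1{\alpha m_1}\le1+\frac1{\alpha m}.
\]
Substituting these into \eqref{eq:need} gives the theorem.
\end{proof}

With $R=\Rep(\cC)+1$ and constant $\beta$, Lemma~\ref{lem:rep} gives $R'=\tilde O(R)$. Since also $v\le8R$, the upper bound of Theorem~\ref{thm:intro-learn} follows.

\section{Lower Bounds for Agnostic Learning}\label{sec:lb}

\begin{theorem}\label{thm:learn-lb}
Let $\cC$ have VC dimension $v\ge1$, let $R=\Rep(\cC)+1$, and let $\alpha\le1/100$. Any user-level $\eps$-DP $(\alpha,1/100)$-agnostic learner for $\cC$ has
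\[
n=\Omega\left(\frac{v}{\alpha^2m}+\frac{v}{\eps\alpha\sqrt m}+\frac{R}{\eps\alpha m}+\frac R\eps\right).
\]
\end{theorem}

The three terms that involve $\eps$ come from the following coupling lemma.

\begin{lemma}\label{lem:couple}
Let $M$ be user-level $\eps$-DP, and suppose $\TV(D^m,D_0^m)\le t$. If $M$ outputs an element of $G$ with probability at least $3/4$ on data from $D$, then on data from $D_0$ it does so with probability at least
\[
\max\left\{\tfrac12e^{-4\eps nt},\ \tfrac34-\eps nt\right\}.
\]
\end{lemma}

\begin{proof}
Couple $S\sim D^{nm}$ and $S_0\sim D_0^{nm}$ user by user, so that $d=d(S,S_0)$ has mean at most $nt$. By group privacy,
\[
\Pr[M(S_0)\in G]\ge\E\big[e^{-\eps d}\Pr[M(S)\in G\mid S]\big].
\]
The first bound follows from $\Pr[d>4nt]\le1/4$, and the second from $e^{-\eps d}\ge1-\eps d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:learn-lb}]
The first term is the non-private bound $nm=\Omega(v/\alpha^2)$~\cite[Theorem~5.2]{AB99}.

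For the second term, take a shattered set of size $v$. For each labeling $\sigma$ of it, let $D_\sigma$ draw a uniform point $x$ of the set and label it $\sigma(x)$ with probability $1/2+4\alpha$. Let $D_0$ use fair labels. Then $\mathrm{KL}(D_\sigma\|D_0)\le64\alpha^2$, so Pinsker's inequality gives
\[
\TV(D_\sigma^m,D_0^m)\le t:=\min\{1,6\alpha\sqrt m\}.
\]
A hypothesis with excess error at most $\alpha$ under $D_\sigma$ agrees with $\sigma$ on at least $7/8$ of the set. For a fixed hypothesis and a uniform $\sigma$, this has probability at most $e^{-v/4}$, by Hoeffding's inequality. Averaging Lemma~\ref{lem:couple} over $\sigma$ gives $e^{-v/4}\ge\frac12e^{-4\eps nt}$. For $v\ge4$ this implies $\eps nt\ge v/64$.

The same construction on a single shattered point gives $1/2\ge3/4-\eps nt$, that is, $\eps nt\ge1/4$. So $\eps nt=\Omega(v)$ for every $v\ge1$.

For the last two terms, fix $x_0\in\cX$ and let $t'=\min\{1,4\alpha m\}$. Let $\pi$ be the output distribution of the learner when every sample equals $(x_0,b)$, for a single uniformly random bit $b$. Given $c\in\cC$ and a distribution $\mu$ on $\cX$, let $D$ draw $x\sim\mu$ with probability $4\alpha$, take $x=x_0$ otherwise, and label $x$ by $c$.

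Under $D$ we have $\OPT=0$, and a hypothesis with error at most $\alpha$ satisfies $\mu(h\ne c)\le1/4$. Apply Lemma~\ref{lem:couple} with $D_0$ equal to the point mass at $(x_0,c(x_0))$. It shows that $\pi$ gives such hypotheses mass at least $\frac14e^{-4\eps nt'}$. Hence $\lceil8e^{4\eps nt'}\rceil$ independent draws from $\pi$ form a $(1/4,1/4)$-representation, and
\[
\Rep(\cC)\le4\eps nt'+\ln9 .
\]
Since $t'\ge2t/3$, we also have $\eps nt'\ge1/6$. Therefore $R=O(\eps nt')$, which gives both remaining terms.
\end{proof}

\appendix

\section{Useful Inequalities}

We collect the classical bounds used above.

\begin{lemma}[McDiarmid's Inequality~\cite{McD89}]\label{lem:mcd}
Let $F$ be a function of $k$ independent random variables that changes by at most $a$ when any one of them changes. For every real $u$,
\[
\E\,e^{uF}\le\exp\big(u\,\E F+u^2a^2k/8\big).
\]
\end{lemma}

\begin{lemma}[Chernoff and Hoeffding Bounds]\label{lem:chernoff}
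Let $X$ be a sum of $k$ independent $\{0,1\}$-valued variables. If $\E X\le a$, then $\Pr[X\ge2a]\le e^{-a/3}$. For every $u>0$, $\Pr[X\le\E X-uk]\le e^{-2u^2k}$.
\end{lemma}

\begin{lemma}[Sauer's Lemma]\label{lem:sauer}
A class of VC dimension $v$ has at most $(k+1)^v$ labelings on any $k$ points.
\end{lemma}

\begin{lemma}[Vapnik--Chervonenkis Inequalities~\cite{AB99,AS93}]\label{lem:vc}
Let $\mathcal E$ be a countable family of events with at most $\Pi$ patterns on any $2n$ points. Let $\hat P$ be the empirical distribution of $n$ independent draws from $P$. For every $u>0$,
\begin{align*}
\Pr\big[\exists E\in\mathcal E:\ |P(E)-\hat P(E)|>u\big]&\le4\Pi e^{-nu^2/8},\\
\Pr\big[\exists E\in\mathcal E:\ P(E)-\hat P(E)>u\sqrt{P(E)}\big]&\le4\Pi e^{-nu^2/4}.
\end{align*}
\end{lemma}

\begin{lemma}[Pinsker's Inequality]
For all distributions $P,Q$ and all $m\ge1$, $\TV(P^m,Q^m)\le\sqrt{m\,\mathrm{KL}(P\|Q)/2}$.
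\end{lemma}

\end{document}
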